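# Thirteen Ising Spins Coupled to 2d Gravity Have a Branched Polymer Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $p$ independent Ising spins on dynamical planar $\phi^3$ graphs, keeping every graph and every spin configuration. We prove that for each integer $p\ge13$ there is an interval of temperatures, containing $e^{2\beta}=10$, in which the graphs are tree-like and unmagnetized, with $\gamma_{str}=1/2$. The onset of this phase satisfies $p^*<13$, or $c<6.5$. This rigorous bound lies below the range $p^*\sim13$–$23$ estimated by Harris from a truncated model.

## 1 Introduction

Random surfaces coupled to matter of large central charge are expected to degenerate into branched polymers. It is hard to say how much matter is needed, because the models concerned have not been solved. In this letter we give an explicit bound for $p$ Ising spins, whose central charge is $c=p/2$.

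We use the rooted model I of [1]. Its graphs are all connected $\phi^3$ graphs on the oriented sphere with $N$ vertices and one external leg, so $N$ is odd. With $t=\tanh\beta$, the partition function is

$$Z_N(p)=\sum_G (Z_G)^p,\qquad Z_G=2^{-N}\sum_{\{\sigma=\pm1\}}\prod_{\langle ij\rangle}(1+t\sigma_i\sigma_j).\tag{1}$$

A *bridge* is a link whose removal disconnects the graph, and the *blocks* are the pieces left when all bridges are removed. We call the point $(p,t)$ *tree-like* if, as $N\to\infty$:

1. $Z_N(p)\sim Cx_c^{-N}N^{-3/2}$ for some $C,x_c>0$, that is, $\gamma_{str}=1/2$;
2. with probability tending to one, every block has $O(\log N)$ vertices;
3. the expectation of $N^{-2}\sum_{i,j}\langle\sigma_i\sigma_j\rangle$ tends to zero.

Let $p^*$ be the infimum of the real $p>0$ for which some $t$ is tree-like.

Harris and Wheater [2] proved that trees with tadpoles at their ends maximize $Z_G$. Harris [1] solved the model in which only loops of length one and two contribute to $Z_G$. He found a tree-like phase and made the order of magnitude estimate $p^*\sim13$–$23$. Such a phase also appears in Wexler's low temperature expansion at large $p$ [3] and in solvable models with restricted spin configurations [4, 5]. It has been analysed rigorously for maps with a constant weight per block [6]. David [7] has conjectured, on renormalization group grounds, that $p^*=2$. None of these works proves that the full model (1) is tree-like at a specified value of $p$.

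Our purpose is to prove the following.

**Theorem.** *For every integer $p\ge13$, the point $(p,9/11)$ and a neighbourhood of it in the real $(p,t)$ plane are tree-like. In particular $p^*<13$.*

Section 2 rewrites the model exactly in terms of a dressed propagator. Section 3 shows that it is tree-like if the skeleton expansion converges beyond the critical point. Section 4 bounds the propagator, and sections 5–7 deduce the convergence. The numerical input consists of explicit finite sums of rational numbers.

## 2 Definition of the dressed propagator

Let $p$ be a positive integer and $0<t<1$. For $f\in\mathbb Z_2^p$ let $|f|$ be the number of non-zero components. A *flow* assigns a label $f_e\in\mathbb Z_2^p$ to each link so that the labels at each vertex sum to zero. The high temperature expansion gives

$$(Z_G)^p=\sum_{\text{flows}}\prod_e t^{|f_e|}.$$

If labels are fed in through external legs, this sum is multiplied by a spin correlation for each flavour. For instance, a label $f$ entering at $u$ and leaving at $v$ gives the factor $\langle\sigma_u\sigma_v\rangle^{|f|}$.

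Call a function of $j=|f|$ a *mixture* if it is a positive combination of functions $\theta^j$ with $0<\theta\le1$. A mixture is non-increasing and convex for real $j\ge0$. Its Fourier transform on $\mathbb Z_2^p$ is non-negative, since that of $\theta^{|f|}$ at $a$ is $(1+\theta)^{p-|a|}(1-\theta)^{|a|}$.

Put

$$T=\sum_N Z_N(p)x^N,\qquad q=x^2,\qquad s=2xT .$$

The number of graphs grows exponentially and $1\le Z_G\le2^N$. Hence $s(q)$ has a radius of convergence $q_c=x_c^2$ with $0<q_c<\infty$.

A rooted graph hanging from a link carries no flow through its leg. Together with its point of attachment and the choice of side, it can be replaced by a two-valent vertex of weight $s$. We make this replacement throughout.

The dressed propagator $\nu_f$ is the sum over connected graphs with two ordered legs in the same face, both labelled $f$. Each leg has weight $t^{|f|}$, and the bare link is included with weight $t^{|f|}$. It is a power series in $q$ and $s$ with non-negative coefficients.

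Deleting the root vertex leaves either two rooted graphs or a propagator. Thus $T=xT^2+x\sum_f\nu_f$, or

$$s=\Psi(q,s)\equiv\tfrac12s^2+2q\sum_f\nu_f(q,s).\tag{2}$$

Cutting a propagator at the bridges between its legs gives

$$\nu_f=t^{|f|}\bigl(1+(s+\Sigma_f)\nu_f\bigr).\tag{3}$$

Here the self-energy $\Sigma_f$ is the sum over bridgeless graphs with legs at two distinct vertices and in the same face, without the factors for the legs. Both $\nu_f$ and $\Sigma_f$ are mixtures, and we also write them as $\nu_j$ and $\Sigma_j$.

Replacing maximal propagator insertions by single links gives the usual skeleton expansion,

$$\Sigma_f=\sum_K q^{n}\sum_{\text{flows}}\ \prod_{e\ne\text{root}}\nu_{f_e}=q\sum_h\nu_h\nu_{f+h}+\cdots .\tag{4}$$

The sum is over 3-edge-connected planar $\phi^3$ graphs $K$ with $2n$ vertices and an oriented root link, which is labelled $f$ and cut to form the legs. The duals of these graphs are the triangulations counted by Tutte [8]. Their numbers $\tau_n=1,1,3,13,\dots$ satisfy

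$$\varphi(y)\equiv\sum_{n\ge1}\tau_ny^{n-1},\qquad \varphi\!\left(\tfrac{27}{256}\right)=\tfrac{32}{27}.\tag{5}$$

Along the solution $s=s(q)$ we define

$$S_k=\sum_{j=0}^p\binom pj\nu_j^k,\qquad M_k=qS_k,\qquad w=1-s .$$

Equation (2) becomes

$$M_1=\tfrac14(1-w^2).\tag{6}$$

It follows that $s$, $\nu_f$ and $\Sigma_f$ remain finite and continuous up to and including $q=q_c$.

## 3 The tree-like singularity

Differentiating (2) gives $(1-\Psi_s)\,ds/dq=\Psi_q>0$ for $q<q_c$. This is the familiar bound $\Psi_s<1$ on the branching ratio [5, 9]. By monotone convergence,

$$2q\sum_f\partial_s\nu_f\le w\qquad(0<q\le q_c).\tag{7}$$

Below we show that $(p,t)$ and all nearby points are tree-like under the following condition.

**(C)** *The series (4), in independent variables $q$ and $\nu_f$, converge at a point whose coordinates are all strictly larger than their values at $q_c$.*

Write (3) and (4) as $\nu=\Phi(q,s,\nu)$, and let $J=\partial\Phi/\partial\nu$ at the critical point $(q_c,s_c)$. By (7) the vector $\nu'=\partial_s\nu$ is finite there. It satisfies $\nu'=\Phi_s+J\nu'$, and every component of $\Phi_s$ is positive, so $J\nu'<\nu'$.

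By (C), $\Phi$ is analytic near this point. For small $\eta>0$ we therefore have

$$\Phi(q_c,s_c,\nu+\eta\nu')<\nu+\eta\nu'$$

in every component, and this persists when $q$ and $s$ are slightly increased. The series $\nu(q,s)$ is the increasing limit of the iterates of $\Phi$ starting from zero, and these stay below $\nu+\eta\nu'$. Hence $\Psi$ converges strictly beyond $(q_c,s_c)$.

By Pringsheim's theorem $s(q)$ is singular at $q_c$, so the implicit function theorem forces $\Psi_s=1$ there. We now use the smooth implicit-function schema [10, Theorem VII.3]. Its hypotheses are met because:

- $\Psi$ has non-negative coefficients and is non-linear in $s$;
- $\Psi$ and $\Psi_s$ vanish at the origin;
- the equations $\Psi=s$, $\Psi_s=1$ have a positive solution inside the domain of convergence;
- $s(q)$ is aperiodic, since every positive power of $q$ occurs.

The conclusion is that the $n$-th coefficient of $s(q)$ is asymptotic to a positive constant times $q_c^{-n}n^{-3/2}$. This is property 1.

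In the grand canonical ensemble at $x_c$, the blocks met on exploring the graph from its root are independent, with probabilities given by the terms of $\Psi(q_c,s_c)/s_c$. Their sizes therefore have an exponential tail. An $N$-vertex graph has at most $N$ blocks, and size $N$ has probability of order $N^{-3/2}$. At fixed $N$, a block larger than $A\log N$ thus has probability $O(N^{5/2-\alpha A})$ for some $\alpha>0$. Taking $A$ large gives property 2.

Two spins separated by $k$ bridges have correlation at most $t^k$. When all blocks have size $O(\log N)$, only $O((\log N)^k)$ vertices lie within fewer than $k$ bridges of a given vertex. The mean correlation is then at most $t^k+o(1)$ for every $k$, which gives property 3.

Finally, $Z_G$ factorizes over blocks, so $\Psi$ is defined for real $p$ as a sum over blocks. Changing $(p,t)$ by $O(\eta)$ changes the weight of an $m$-vertex block by a factor $e^{O(\eta m)}$. Hence $\Psi$ and its derivatives vary continuously near $(q_c,s_c)$. The equations $\Psi=s$, $\Psi_s=1$ have Jacobian $\Psi_q\Psi_{ss}>0$, so their solution persists. The same arguments then apply at all nearby real $(p,t)$.

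## 4 Bounds on the propagator

Put

$$\delta=1/\nu_0=w-\Sigma_0,\qquad b_j=t^{-j}-1 .$$

The first term of (4) at $f=0$ is $M_2$, so $\Sigma_0\ge M_2$. We will show that, for $0<q\le q_c$,

$$\delta\ge M_2+3(\Sigma_0-M_2).\tag{8}$$

The left side of (7) counts all bridgeless graphs with two ordered legs of label zero, whether or not the legs share a face. Either leg can be flipped to the other side of the line on which it stands without changing the weight. The two sides are different faces, since there are no bridges.

Consider a graph contributing to $\Sigma_0$, with legs at $u$ and $v$. If $u$ and $v$ have two faces in common, a closed curve through those faces splits the graph into two propagators. These are exactly the graphs counted by $M_2$. Flipping the second leg maps them injectively to graphs whose legs lie in different faces. Such graphs and their flips therefore contribute at least $2M_2$ to (7).

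Otherwise $u$ and $v$ have just one face in common. Only one of the four choices of sides then contributes to $\Sigma_0$, and the four choices give distinct graphs. Indeed, a coincidence would give a non-trivial symmetry of the graph without its legs that fixes $u$ and $v$. It would exchange the two faces at $u$, making both of them common faces.

Thus $w\ge2M_2+4(\Sigma_0-M_2)$, which is (8).

In particular $\Sigma_0\le\delta$. Since $\Sigma_j$ is a mixture, (3) gives

$$\nu_j=\frac1{b_j+\kappa_j\delta},\qquad1\le\kappa_j\le2,\qquad\delta+M_2\le w\le2\delta,\tag{9}$$

where $\kappa_j=1+(\Sigma_0-\Sigma_j)/\delta$ is non-decreasing and concave in $j$.

The tetrahedron in (4) gives $\Sigma_0-M_2\ge q^2\sum_{f,h}\nu_f^2\nu_h^2\nu_{f+h}$. After Fourier transformation every term of this sum is non-negative. Keeping the modes with $|a|\le1$ and using (8), we obtain

$$\delta\ge M_2+3DM_2^2\quad\text{whenever}\quad D\le2^{-p}S_1\left(1+p\,u_1u_2^2\right).\tag{10}$$

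Here $u_k=1-2\bar\jmath_k/p\ge0$, and $\bar\jmath_k$ is the mean of $j$ with weights $\binom pj\nu_j^k$.

We will repeatedly use Chebyshev's inequality in the following form. Multiplying the weights by a non-increasing sequence cannot lower the mean of a non-increasing sequence.

## 5 The triangle condition

We now show that (C) holds if

$$M_3<\tfrac{27}{256}\quad\text{at }q=q_c .\tag{11}$$

The quantity $M_3$ is a triangle of dressed propagators, and the name is borrowed from percolation [11]. The covering by three trees used below goes back to Jaeger's 8-flow theorem [12].

Remove from a skeleton $K$ the vertex $v$ at the start of its root link. This leaves $2n-1$ vertices and $3n-3$ links. If these vertices are divided into $k\ge2$ classes, at least three links of $K$ leave each class, and three in all go to $v$. So at least $3(k-1)/2$ links join different classes.

The theorem of Nash-Williams and Tutte [13] says that a graph has three link-disjoint spanning trees if every division into $k$ classes is crossed by at least $3(k-1)$ links. It applies to $K-v$ with every link doubled. The three trees have $6n-6$ links in total, so they use each link of $K-v$ exactly twice. Their complements $E_1,E_2,E_3$ therefore partition the links into sets of size $n-1$.

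Fix the labels at $v$. For each $i$, the labels on $E_i$ may be chosen freely and determine the flow. Hölder's inequality gives

$$\sum_{\text{flows}}\prod_{e\in K-v}\nu_{f_e}\le\prod_{i=1}^3\Bigl(\sum_{\text{flows}}\prod_{e\in E_i}\nu_{f_e}^3\Bigr)^{1/3}=S_3^{\,n-1}.$$

Hence the series (4) is at most $q\sum_h\nu_h\nu_{f+h}\,\varphi(M_3)$ for arbitrary positive $q$ and $\nu$. By (5), condition (11) implies (C).

## 6 Fourteen or more spins

From now on $t=9/11$. In this section $p\ge14$ and $q=q_c$, and we show that

$$M_3<g\equiv0.1054<\tfrac{27}{256}.$$

Put $\delta_0=0.129$, $U_j=(b_j+\delta_0)^{-1}$ and $L_j=(b_j+2\delta_0)^{-1}$. The first values are

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $U_j$ | 7.7519 | 2.8472 | 1.6056 | 1.0474 | 0.7350 | 0.5387 | 0.4061 | 0.3122 |
| $L_j$ | 3.8760 | 2.0824 | 1.3301 | 0.9227 | 0.6714 | 0.5037 | 0.3859 | 0.3001 |

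Let $V_j=U_j$ for $j\le4$ and $V_j=L_j$ for $j\ge5$.

*The case $\delta\ge\delta_0$.* Define $\tilde\nu_j=(b_j+\kappa_j\delta_0)^{-1}$, which is decreasing and lies in $[L_j,U_j]$. Since $b_j/j$ increases and $\kappa_j/j$ decreases, $b_j/\kappa_j$ increases. Hence $\tilde\nu_j/\nu_j$ is at least one and non-increasing. The sequence $\binom{14}j/\binom pj$ is also non-increasing.

By Chebyshev's inequality, $S_3/S_1$ and $S_3/S_2$ can only increase if we replace $\nu$ by $\tilde\nu$ and $p$ by 14. We bound the resulting ratios term by term.

On $[L_j,U_j]$ the function $y^3-0.447y$ is largest at $y_j=U_j$ for $j\le6$, and at $y_j=L_j$ otherwise. The function $y^3-0.89y^2$ is largest at $V_j$. With weights $\binom{14}j$, the sums of $y_j^3$, $y_j$, $V_j^3$ and $V_j^2$ are respectively

$$2644.7,\qquad5924.8,\qquad2559.0,\qquad2878.1 .$$

Both maximized sums are negative, so $M_3\le0.447M_1$ and $M_3\le0.89M_2$.

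If $M_3\ge g$, then $M_2>0.1184$, and (9) gives $w>0.2474$. By (6), $M_1<0.2347$, so $M_3<0.105$. This is a contradiction.

*The case $\delta<\delta_0$.* Now (6) and (9) give $M_1>0.2333$. Also $\nu_j/L_j$ is at least one and non-increasing. Write

$$Q_k=\sum_{j\ge0}\binom pjL_j^k,\qquad P_k=\sum_{j\ge1}\binom pjV_j^k .$$

Chebyshev's inequality gives $S_2/S_1\ge Q_2/Q_1$, so

$$S_1\ge Q_1,\qquad M_2\ge0.2333\,Q_2/Q_1 .\tag{12}$$

The sums, and the constants we shall use, are

| $p$ | $Q_1$ | $Q_2$ | $P_2$ | $P_3$ | $D$ | $m_-$ | $m_+$ |
|---|---|---|---|---|---|---|---|
| 14 | 5645.3 | 2527.7 | 2818.05 | 2093.19 | 0.39 | 0.1044 | 0.1139 |
| 15 | 10005.9 | 3980.1 | 4340.4 | 2820.9 | 0.3 | 0.0927 | 0.117 |
| 16 | 17782.7 | 6303.8 | 6746.6 | 3839.6 | 0 | – | 0.129 |

For $p>16$ we keep $D=0$ and $m_+=0.129$. For $p=14,15$, equation (12) gives $M_2\ge m_-$.

These values of $D$ are allowed in (10). For $p=15$ it suffices that $2^{-15}Q_1>0.3$. For $p=14$, Chebyshev's inequality bounds $\bar\jmath_1$ and $\bar\jmath_2$ by their values for $L$, which are below $6.08$ and $5.05$. Then $u_1>0.131$ and $u_2>0.278$, and the upper limit for $D$ exceeds $0.393$.

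The inequality $M_3<g$ is equivalent to

$$\frac{M_2/\delta-g}{\delta^2}+\sum_{j\ge1}\binom pj\left(M_2\nu_j^3-g\nu_j^2\right)<0 .\tag{13}$$

In every row $m_++3Dm_+^2\ge\delta_0$. Taking the tangent to (10) at $m_+$ gives

$$M_2\le m(\delta)\equiv m_+-r(\delta_0-\delta),\qquad r=(1+6Dm_+)^{-1}.$$

Each term of the sum in (13) is largest at an end of the interval $L_j\le\nu_j\le(b_j+\delta)^{-1}$. At the lower end it is at most $m_+L_j^3-gL_j^2$. At the upper end it is at most

$$m(\delta)(b_j+\delta)^{-3}-g(b_j+\delta)^{-2}.$$

The derivative of this expression in $\delta$ has the sign of $(r+2g)(b_j+\delta)-3m(\delta)$. That quantity decreases with $\delta$ and increases with $j$. It is positive at $\delta=\delta_0$, $j=1$, where the three rows give $0.351>0.342$, $0.364>0.351$ and $0.425>0.387$. So the upper end contributes at most $m_+U_j^3-gU_j^2$.

Since $U_5<2g/(3m_+)<L_4$, the larger of the two bounds is the one at $V_j$. The sum in (13) is therefore at most $m_+P_3-gP_2$.

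For $p=14,15$, equation (10) bounds the first term of (13) by $(\lambda^{-1}-g)/(\lambda m_-)^2$, where $\lambda=1+3Dm_-$. The left side of (13) is then less than $57.3-58.5$ for $p=14$, and less than $82-127$ for $p=15$. Both are negative.

For $p\ge16$, the first term is at most $M_2^{-2}\le18.4(Q_1/Q_2)^2$. By Chebyshev's inequality $P_3/P_2$ decreases with $p$, so it is below $0.57$. Moreover $P_2\ge Q_2$, because $p(U_1^2-L_1^2)>L_0^2$. The sum in (13) is thus below $-0.0318\,Q_2$, and it is enough to show that

$$Q_2^3/Q_1^2>580 .$$

At $p=16$ this ratio exceeds $790$. Since $L_j=\sum_{\ell\ge1}0.742^{\ell-1}t^{\ell j}$, each $Q_k$ is a positive combination of the numbers $(1+t^\ell)^p$. Hence $Q_1(p+1)/Q_1(p)\le20/11$, while by log-convexity

$$Q_2(p+1)/Q_2(p)\ge Q_2(16)/Q_2(15)>3/2 .$$

As $(3/2)^3>(20/11)^2$, the ratio $Q_2^3/Q_1^2$ increases with $p$. This proves (11), and hence the theorem, for all $p\ge14$.

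## 7 Thirteen spins

For $p=13$ we need a sharper bound on the skeletons. We first show that, at the critical point,

$$q_c<q_+\equiv7\times10^{-5},\qquad\nu_j<\nu_j^+\equiv(b_j+0.142)^{-1}.\tag{14}$$

We then show that (4) converges at $(q_+,\nu^+)$, which is (C).

*Location of the critical point.* Put $R_k(d)=\sum_j\binom{13}j(b_j+d)^{-k}$. We need the values

$$R_1(0.18)=3328.44,\qquad R_2(0.18)=1819.95,$$

$$R_1(0.142)=3399.95,\qquad R_2(0.142)=1948.86,\qquad R_3(0.142)=1899.43 .$$

Let $\bar\Sigma$ be the uniform average of $\Sigma_f$ over $f$, and put $d=w-\bar\Sigma\ge\delta$. The first term of (4) gives $\bar\Sigma\ge2^{-13}M_1S_1$. By convexity,

$$\nu_j^k\ge(b_j+d)^{-k}+k(b_j+d)^{-k-1}(\Sigma_j-\bar\Sigma).$$

The last term has non-negative average by Chebyshev's inequality, so $S_k\ge R_k(d)$. The tangent to $R_1$ at $0.18$ gives $S_1\ge3655-1820d$, and hence

$$S_1(1-0.222M_1)\ge3655-1820w .\tag{15}$$

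Using $q=M_1/S_1$, equation (6) and $M_1^2\ge0.46M_1-0.23^2$, we find

$$q\le\frac{0.2363-0.224w^2}{3655-1820w}<q_+ .$$

The last inequality holds because $0.224w^2-0.1274w+0.01955$ has no real zero.

Since $\delta=1$ at $q=0$, the second part of (14) follows from (9) if $\delta$ never equals $0.142$ for $q\le q_c$. Suppose that it does.

- By (9) and (6), $w\le0.284$ and $M_1>0.2298$. Then (15) gives $2^{-13}S_1>0.4$.
- Equation (10) with $D=0.4$ gives $M_2<0.1237$.
- By (8), $\Sigma_0\le(\delta+2M_2)/3<0.1298$. Hence $w<0.2718$, $M_1>0.2315$ and $d<0.18$.

It follows that

$$M_2=\frac{M_1S_2}{S_1}>0.2315\,\frac{R_2(0.18)}{R_1(0.142)}>0.1238,$$

a contradiction. This proves (14).

*The dressed vertex.* In the rest of this section the series are evaluated at $q=q_+$, $\nu=\nu^+$, and $R_k$ means $R_k(0.142)$. Write (4) as

$$\Sigma_f=q\sum_h\nu_h\nu_{f+h}\,\Gamma(f,h,f+h),$$

where $\Gamma$ is the sum over the graphs $K-v$. Tutte's decomposition at separating triangles [8] reads, in dual form,

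$$\Gamma=1+\sum_Hq^{n-1}\sum_{\text{flows}}\ \prod_{e\in H-v}\nu_{f_e}\prod_{u\ne v}\Gamma(\text{labels at }u).\tag{16}$$

Here $H$ runs over the skeletons with $n\ge2$ in which every cut of three links isolates a single vertex. The only one with $n=2$ is the tetrahedron.

The same decomposition without labels gives $\varphi(y)=1+\varphi(y)\sum_H\bigl(y\varphi(y)^2\bigr)^{n-1}$. Evaluating this with (5), we obtain

$$\sum_{H:\,n\ge3}\left(\tfrac4{27}\right)^{n-2}=\tfrac7{128}.\tag{17}$$

For these graphs, and any labels at $v$, we claim that

$$\sum_{\text{flows}}\prod_{e\in H-v}\nu_{f_e}\le R_3\,\Theta^{(n-2)/2},\qquad\Theta=\sum_{f,h}\nu_f^2\nu_h^2\nu_{f+h}^2 .\tag{18}$$

We use the Brascamp–Lieb inequality for finite abelian groups [14]. It states that if homomorphisms $\pi_u:X\to X_u$ and exponents $0<c_u\le1$ satisfy $|Y|\le\prod_u|\pi_uY|^{c_u}$ for every subgroup $Y$, then

$$\sum_{\xi\in X}\prod_uF_u(\pi_u\xi)\le\prod_u\|F_u\|_{1/c_u}$$

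for non-negative functions $F_u$.

Let $X$ be the group of flows on $H-v$, and let $\pi_u$ record the labels at $u$. Take $c_u=1/3$ at the three neighbours of $v$, and $c_u=1/4$ at the other $2n-4$ vertices. The inequality can be applied to one flavour at a time, so it is enough to check the subgroup condition for $\mathbb Z_2$ labels.

Consider a connected component of the set of links used by flows in $Y$. Suppose it has $n_3$ vertices of degree three and $n_2$ of degree two. It contributes at most $1+n_3/2$ to $\dim Y$. The dimension of $\pi_uY$ is two at a vertex of degree three, and one at a vertex of degree two. So we need the exponents at the vertices of degree two to sum to at least one.

This is clear if $n_2\ge4$. Otherwise at most three links of $H$ leave the vertex set of the component. Its complement must then be the single vertex $v$, and the three exponents all equal $1/3$. The subgroup condition is proved.

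Flows with prescribed labels at $v$ form a coset of $X$. Take $F_u$ to be the product of $\sqrt{\nu_{f_e}}$ over the links of $H-v$ at $u$. Its norm is at most $R_3^{1/3}$ at a neighbour of $v$, by the Cauchy–Schwarz inequality, and equals $\Theta^{1/4}$ elsewhere. This gives (18).

To evaluate $\Theta$ we use

$$\Theta=2^{-13}\sum_{i=0}^{13}\binom{13}i\mu_i^3,\qquad\mu_i=\sum_j\nu_j^2\,[z^j](1-z)^i(1+z)^{13-i}.$$

Rounded upwards, the positive numbers $\mu_0,\dots,\mu_{13}$ are

$$1948.9,\ 638.1,\ 259.7,\ 132.2,\ 81.2,\ 57.2,\ 44.2,\ 36.3,\ 31.0,\ 27.3,\ 24.5,\ 22.4,\ 20.7,\ 19.3 .$$

Hence $\Theta<1.68\times10^6$ and $q\sqrt\Theta<0.091$.

*Convergence.* Iterating (16) from $\Gamma=1$ gives partial sums that increase to the full series. Each iterate is invariant under cyclic rotation of its legs. Since $\nu_j^+=\sum_{\ell\ge1}0.858^{\ell-1}t^{\ell j}$, each is also a positive sum of Ising flow sums on graphs with subdivided links. It is therefore largest at zero labels, and $\Gamma_j\equiv\Gamma(0,h,h)$, with $|h|=j$, is a mixture.

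Let $\bar\Gamma$ be the uniform average of $\Gamma(0,h,h)$ over $h$. We show by induction that every iterate satisfies

$$\Gamma_0\le1.25,\qquad\bar\Gamma\le1.133 .\tag{19}$$

Assume (19) for one iterate. Jensen's inequality gives $\Gamma_{13/2}\le\bar\Gamma$, so convexity and monotonicity give

$$\Gamma_j\le1.25-0.018\min(j,6),\qquad\sum_j\binom{13}j\nu_j^3\Gamma_j^3<3310 .$$

Moreover $q\sqrt\Theta\,\Gamma_0^2<0.143<4/27$. By (17) and (18), the graphs with $n\ge3$ contribute at most

$$\tfrac7{128}\,qR_3\Gamma_0^3<0.0143$$

to (16), whatever the external labels. Adding the tetrahedron, the next iterate satisfies

$$\Gamma_0^{\rm new}\le1+3310\,q+0.0143<1.25,$$

$$\bar\Gamma^{\rm new}\le1+1.25^3\,2^{-13}qR_1R_2+0.0143<1.126 .$$

This closes the induction. Thus $\Gamma$ is finite at $(q_+,\nu^+)$, condition (C) holds for $p=13$, and the theorem is proved.

## 8 Conclusion

The full multiple Ising model has an unmagnetized branched polymer phase for every integer $p\ge13$. The phase extends to real values slightly below 13, so the onset lies below the whole range suggested by the two-term truncation. The case $p=16$, cited in [1] as the largest then simulated, is covered, and $\beta=\frac12\log10$ is a definite coupling at which to look for the phase in model I.

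We have given only an upper bound on $p^*$. We have not located the boundaries of the phase or found the exponents on them, and David's conjecture $p^*=2$ remains open. His scenario predicts a temperature window that shrinks exponentially as $p\to2$, so bounds of the present kind are unlikely to reach that value.
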